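# Chiral bounds on the $a_4$ family and the $H$-wave content of $a_4(2610)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $a_4(2610)$ seen by COMPASS has been interpreted as a pure $2^3H_4$ meson, mainly because the quark-pair creation model gives that state a width of 665 MeV. We improve this assignment by imposing chiral symmetry and allowing $F$–$H$ mixing. The published $2H$ partial widths exceed the Adler–Weisberger bound by a factor of about 1.9, and no pair-creation strength removes the excess while describing $a_4(1970)$. We derive upper and lower limits on the responsible $S$-wave pion couplings without using any wave function. With the other channels unchanged, the $2H$ width becomes about 540–600 MeV, and its leading mode is $\pi b_3$ instead of $\pi\rho_4$. For $4F$–$2H$ mixing of any strength and phase, the central COMPASS parameters imply an $H$-wave fraction of 82–92%. We also revise the $a_4(1H)$ width and predict a narrow partner of $a_4(2610)$.

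## I. INTRODUCTION

In 2025 the COMPASS Collaboration reported a broad $I^GJ^{PC}=1^-4^{++}$ resonance in $K_S^0K^-$, with $M=2608\pm9^{+5}_{-38}$ MeV and $\Gamma=609\pm22^{+35}_{-311}$ MeV [1]. This state, the $a_4(2610)$, joins $a_4(1970)$ and $a_4(2255)$ [2].

A $q\bar q$ pair with these quantum numbers is in a $^3F_4$ or a $^3H_4$ configuration. Wang, Pang, Chen and Liu [3] studied both with the modified Godfrey–Isgur (MGI) model and the quark-pair creation (QPC) model. Their results are collected in Table I. The $4F$ and $2H$ masses are both acceptable, so their preference for $2H$ rests mainly on its width. The same approach has since predicted broad $H$-wave states in the $f_4$ family [4].

**TABLE I.** MGI masses and QPC widths from Ref. [3], in MeV.

| | $3F$ | $4F$ | $1H$ | $2H$ |
|---|---|---|---|---|
| Mass | 2466 | 2640 | 2405 | 2589 |
| Width | 249 | 174 | 685 | 665 |

Two issues remain. First, two of the three largest $2H$ modes emit a slow $S$-wave pion. Chiral symmetry constrains such amplitudes, and the QPC model does not contain this constraint. Second, the $4F$ and $2H$ levels are 51 MeV apart and share many open channels, so they need not be unmixed.

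We treat both issues analytically, building on several known ideas.

- The Adler–Weisberger sum rule [5] is used in Weinberg's algebraic form [6]. Chow and Pirjol, and Pirjol and Yan, used it to constrain the pion couplings of excited heavy hadrons [7].
- The spin ratios of Sec. II B are instances of the general coefficients of Burns [8].
- The sum rule of Sec. II C is a semirelativistic version of the Wigner–Kirkwood rules for atomic dipole transitions [9], applied here to the axial charge.
- The two-resonance algebra of Sec. II D is standard [10].

To our knowledge, the resulting bounds on $H$-wave mesons and the determination of the $H$-wave fraction of $a_4(2610)$ are new.

Section II contains the derivations, Sec. III applies them to the $a_4$ family, and Sec. IV concludes.

## II. FRAMEWORK EMPLOYED IN THIS WORK

### A. The chiral sum rule

We work at leading order in $1/N_c$, where mesons are narrow and have isospin $I\le1$, and we take the couplings in the chiral limit. We use two results of Ref. [6]. First, the amplitude for $A\to B\pi_a$, with spin projection $\lambda$ on the decay axis, is up to a phase

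$$
\mathcal M_\lambda=\frac{m_A^2-m_B^2}{F_\pi}\,[X_a(\lambda)]_{BA},\qquad F_\pi=92.2\ \text{MeV},
\tag{2.1}
$$

where $X_a(\lambda)$ is a Hermitian isovector matrix. Second, the unsubtracted dispersion relation for isospin-odd forward pion scattering gives, for each $\lambda$,

$$
[X_a,X_b]=i\epsilon_{abc}T_c ,
\tag{2.2}
$$

where $T_c$ is the isospin.

Let $A$ be an isovector with Cartesian index $i$. For isoscalar and isovector $B$, respectively, write

$$
\langle B|X_a|A,i\rangle=\delta_{ai}\,\alpha_{BA},\qquad
\langle B,k|X_a|A,i\rangle=-i\epsilon_{aki}\,\beta_{BA}.
$$

Summing over intermediate states gives

$$
\langle A',j|X_aX_b|A,i\rangle=\delta_{aj}\delta_{bi}(\alpha^\dagger\alpha)_{A'A}+(\delta_{ab}\delta_{ij}-\delta_{ai}\delta_{bj})(\beta^\dagger\beta)_{A'A}.
$$

In the commutator, both terms acquire the factor $\delta_{aj}\delta_{bi}-\delta_{ai}\delta_{bj}$. The right side of Eq. (2.2) is the same factor times $\delta_{A'A}$. Hence

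$$
\alpha^\dagger\alpha+\beta^\dagger\beta=1 .
\tag{2.3}
$$

Define the unit width

$$
\Gamma_0=\frac{k\,(m_A^2-m_B^2)^2}{8\pi F_\pi^2m_A^2},
\tag{2.4}
$$

where $k$ is the physical decay momentum, evaluated with $m_\pi=138$ MeV. By Eq. (2.1), the charge-summed width is $\Gamma_0\overline{|\alpha_{BA}|^2}$ for $I_B=0$ and $2\Gamma_0\overline{|\beta_{BA}|^2}$ for $I_B=1$. The bar denotes the average over $\lambda$.

Every term in a diagonal element of Eq. (2.3) is nonnegative. Any set of channels therefore satisfies

$$
\boxed{\ \mathcal S_A\equiv\sum_B\frac{\Gamma(A\to\pi B)}{(1+I_B)\,\Gamma_0(A,B)}\le1 .\ }
\tag{2.5}
$$

This holds whatever the orbital content of $A$.

Equation (2.3) also gives $\|\alpha\|\le1$, and so $\alpha\alpha^\dagger\le1$. An isoscalar parent has three charge channels for each $B$, so it obeys

$$
\sum_B\frac{\Gamma(A\to\pi B)}{3\,\Gamma_0(A,B)}\le1 .
\tag{2.6}
$$

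### B. The spin structure of $S$-wave pion emission

An $S$-wave pion takes an $a_4$ to a $\rho_4(^3G_4)$ or an $\eta_4(^1G_4)$. At zero recoil, $X_a$ is the axial charge. For constituent quarks its one-body form is [11, 12]

$$
X_a=\frac g2\left(\tau_a^{(1)}\boldsymbol\sigma_1+\tau_a^{(2)}\boldsymbol\sigma_2\right)\cdot\mathbf n\;v(p).
\tag{2.7}
$$

Here $\mathbf n=\mathbf p/p$, $v=p/E$, $E=\sqrt{p^2+m^2}$, and $g$ is the quark axial coupling. Equivalently,

$$
X_a=g\,v\,\left(T_a\,\mathbf S\cdot\mathbf n+T_a^-\,\mathbf S^-\!\cdot\mathbf n\right),
$$

with $T_a^-=(\tau^{(1)}_a-\tau^{(2)}_a)/2$ and $\mathbf S^-=(\boldsymbol\sigma_1-\boldsymbol\sigma_2)/2$. The first term produces $\beta$ and the second produces $\alpha$.

Represent a spin triplet by a vector $\mathbf e$. Then $\mathbf S\cdot\mathbf n$ maps it to $i\,\mathbf n\times\mathbf e$, and $\mathbf S^-\!\cdot\mathbf n$ maps it to the singlet with amplitude $\mathbf n\cdot\mathbf e$. With $\boldsymbol\Psi=\nabla_\Omega Y_{4M}/\sqrt{20}$, the angular states are

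$$
|^3H_4\rangle=-\tfrac{\sqrt5}{3}\,\mathbf nY_{4M}+\tfrac23\,\boldsymbol\Psi,\qquad
|^3F_4\rangle=\tfrac23\,\mathbf nY_{4M}+\tfrac{\sqrt5}{3}\,\boldsymbol\Psi .
$$

Up to phases, $|^1G_4\rangle=Y_{4M}$ and $|^3G_4\rangle=\mathbf n\times\boldsymbol\Psi$.

We neglect the fine structure of the $G$-wave radial functions. For an $H$-wave parent this gives $|\alpha|^2=5W/9$ and $|\beta|^2=4W/9$, where

$$
W=g^2w_{BA},\qquad w_{BA}=\left|\int_0^\infty dp\;u_B\,v\,u_A\right|^2,
$$

and $u(p)$ is the normalized reduced radial function. Since $|\alpha|^2+|\beta|^2=W$, Eq. (2.3) yields

$$
\Gamma(\pi\rho_4)=\tfrac89W\,\Gamma_0,\qquad
\Gamma(\pi\eta_4)=\tfrac59W\,\Gamma_0,\qquad W\le1 .
\tag{2.8}
$$

For an $F$-wave parent the coefficients are $10/9$ and $4/9$. Equation (2.8) is unchanged if $g\,v(p)$ is replaced by any other radial operator.

### C. A dipole sum rule for the screened potential

To bound $W$ from below, we take the local, spin-independent part of the MGI Hamiltonian,

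$$
H=2E(p)+V(r),\qquad
V=\frac b\mu\left(1-e^{-\mu r}\right)+c-\xi\sum_j\frac{4\alpha_j}{3r}\,\mathrm{erf}(\tau_jr).
\tag{2.9}
$$

The parameters are $m=0.162$ GeV, $b=0.222$ GeV$^2$, $\mu=0.0779$ GeV and $\sum_j\alpha_j=0.6$ [3]. The constant $\xi\in[1,2]$ replaces the relativistic factor $1+p^2/E^2$ of the Coulomb term. The values of $c$, $\tau_j$ and $\xi$ will not be needed.

Since $V$ commutes with $\mathbf r=i\nabla_p$, we have $[H,\mathbf r]=-2iv\,\mathbf n$. In the transition $L\to L-1$, the gradient acts on $u$ as $D=d/dp+L/p$, with the same angular coefficient as $\mathbf n$. Thus

$$
\langle u_B|v|u_A\rangle=\tfrac12(m_A-m_B)\langle u_B|D|u_A\rangle .
$$

Completeness of the $u_B$, including the continuum, gives

$$
\sum_B\frac{w_{BA}}{m_A-m_B}
=\frac12\int_0^\infty dp\;v\,u_A\left(u_A'+\frac Lp\,u_A\right)
=\left\langle\frac{L}{2E}-\frac{m^2}{4E^3}\right\rangle_A .
\tag{2.10}
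$$

The last step integrates by parts and uses $v'=m^2/E^3$. A level degenerate with $A$ contributes zero.

For $L\to L+1$, replace $L$ by $-(L+1)$. The sum is therefore positive for $H\to G$ and negative for $F\to G$. Every $H$-wave state must couple to a $G$-wave level below it, whereas the sum rule makes no such demand on an $F$-wave state.

Let $K$ denote the right side of Eq. (2.10) for $L=5$. We now show that every $H$-wave bound state of Eq. (2.9) has

$$
K\ge3.7\ \text{GeV}^{-1}.
\tag{2.11}
$$

In GeV units, $bre^{-\mu r}\le b/(e\mu)<1.05$. The Coulomb term contributes at most $1.6/r$ to $rV'$. The virial theorem [13] then gives

$$
2\left\langle E-\frac{m^2}{E}\right\rangle=\langle rV'\rangle\le1.05+1.6\left\langle \frac1r\right\rangle .
$$

In partial wave $L$, the sharp Kato inequality [14] states that

$$
\langle p\rangle\ge c_L\left\langle \frac1r\right\rangle,\qquad
c_L=2\left[\frac{\Gamma(L/2+1)}{\Gamma(L/2+1/2)}\right]^2 .
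$$

Using $c_5>5.52$ and $p\le E$, we obtain

$$
1.71\,\langle E\rangle\le1.05+2m^2\langle1/E\rangle .
\tag{2.12}
$$

Suppose that $K<3.7$. Since $E\ge m$, we have $K\ge\frac94\langle1/E\rangle$, and so $\langle1/E\rangle<1.645$. Equation (2.12) then gives $\langle E\rangle<0.665$. The function $h(E)=5/(2E)-m^2/(4E^3)$ is convex and decreasing for $E\ge m$. Jensen's inequality gives $K\ge h(0.665)>3.73$, a contradiction. This proves Eq. (2.11).

Levels above $A$ contribute negatively to Eq. (2.10). Completeness and $v<1$ also bound the sums of $w_{BA}$ over either index. Hence

$$
\boxed{\ \sum_{m_B<m_A}\frac{w_{BA}}{m_A-m_B}\ge3.7\ \text{GeV}^{-1},\qquad
\sum_Bw_{BA}\le1,\qquad\sum_Aw_{BA}\le1 .\ }
\tag{2.13}
$$

Here $A$ runs over $H$-wave states and $B$ over $G$-wave states. In particular, every $H$-wave state couples to a $G$-wave level at most about 270 MeV below it. Soft pion transitions are thus a feature of the whole $H$-wave tower.

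### D. The $F$–$H$ mixing

Tensor forces and common decay channels both mix the $4F$ and $2H$ states. By time reversal, the effective mass matrix is complex symmetric:

$$
\mathcal H=\begin{pmatrix}z_F&\epsilon\\ \epsilon&z_H\end{pmatrix},\qquad
z_{F,H}=M_{F,H}-\tfrac i2\Gamma_{F,H}.
$$

The complex number $\epsilon$ is unknown, but it can be eliminated. An eigenvector $(c_F,c_H)$ with eigenvalue $z=M-i\Gamma/2$ satisfies

$$
(z-z_F)\,c_F=\epsilon\,c_H,\qquad (z-z_H)\,c_H=\epsilon\,c_F .
$$

Multiplying these by $c_F$ and $c_H$, respectively, gives $(z-z_F)c_F^2=(z-z_H)c_H^2$. The $H$-wave fraction is therefore

$$
P_H\equiv\frac{|c_H|^2}{|c_F|^2+|c_H|^2}=\frac{|z-z_F|}{|z-z_F|+|z-z_H|}.
\tag{2.14}
$$

The trace of $\mathcal H$ fixes the second pole,

$$
z'=z_F+z_H-z .
\tag{2.15}
$$

## III. NUMERICAL RESULTS AND PHENOMENOLOGICAL ANALYSIS

All numbers below follow by inserting published masses and widths into the formulas of Sec. II.

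The $2G$ mass is not quoted in Ref. [3], so we interpolate it from the MGI spectrum given there. A cubic in $L$ gives

$$
M_G=\tfrac14(M_P+M_H)-M_D+\tfrac32M_F .
$$

For $n=1$, the masses $(M_P,M_D,M_F,M_H)=(1317,1684,1973,2405)$ MeV give 2206 MeV. The calculated value is 2212 MeV. For $n=2$, the masses $(1739,2015,2243,2589)$ MeV give

$$
M(2G)=2432\pm16\ \text{MeV}.
\tag{3.1}
$$

The assigned error adds the 6 MeV discrepancy at $n=1$ to the 10 MeV splitting between $a_4(1H)$ and $a_6(1H)$.

### A. Test of the published widths

We first make two checks.

- Applied to $\rho\to\pi\pi$, with a factor $1/2$ for identical particles, Eq. (2.4) gives $|\beta(\lambda=0)|^2=3\times149/956=0.47$. This reproduces the known value of about $1/2$ [6].
- For equal masses, Sec. II B predicts $\Gamma(\pi\rho_4)/\Gamma(\pi\eta_4)=8/5$ for $H$ waves and $5/2$ for $F$ waves. The $2G$ entries of Ref. [3] give $89.9/55.4=1.62$ and $2.95/1.21=2.44$.

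The QPC amplitudes thus have the spin structure of Sec. II B. Table II tests their size.

**TABLE II.** Contributions of the widths of Ref. [3] to Eq. (2.5). Masses and widths are in MeV. The $b_5(1H)$ and $f_5(1H)$ are placed midway between $a_4(1H)$ and $a_6(1H)$.

| Parent | Channel | $m_B$ | $\Gamma_{\rm QPC}$ | $\Gamma_0$ | Term in $\mathcal S$ |
|---|---|---|---|---|---|
| $2H$ (2608) | $\pi\rho_4(2G)$ | 2432 | 89.9 | 57.1 | 0.79 |
| | $\pi\eta_4(2G)$ | 2432 | 55.4 | 57.1 | 0.97 |
| | $\pi b_3(2244)$ | 2244 | 81.6 | 672 | 0.06 |
| | $\pi b_5(1H)$ | 2410 | 10.5 | 92.8 | 0.06 |
| | $\pi f_5(1H)$ | 2410 | 4.65 | 92.8 | 0.05 |
| $4F$ (2608) | $\pi\rho_4(2G)$ | 2432 | 2.95 | 57.1 | 0.03 |
| | $\pi\eta_4(2G)$ | 2432 | 1.21 | 57.1 | 0.02 |
| $1H$ (2405) | $\pi\rho_4(2230)$ | 2230 | 107 | 55.2 | 0.97 |

Five channels of the $2H$ state already give

$$
\mathcal S_{2H}\simeq1.9 ,
\tag{3.2}
$$

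in violation of Eq. (2.5). Across the interval (3.1), $\Gamma_0$ falls from 82.3 to 35.3 MeV and $\mathcal S_{2H}$ rises from 1.4 to 3.0. The two $2G$ channels alone violate the bound whenever they are open and $M(2G)\ge2406$ MeV. Using the MGI parent mass, 2589 MeV, would increase the excess.

The $1H$ state gives a second test, which needs no interpolation. Its $\pi\rho_4(2230)$ channel uses 97% of the sum rule. The $\eta_4(1G)$ enters Eq. (2.3) whether or not its channel is open. Including it through Eq. (2.8) gives $W=\frac98\times107/55.2=2.2$.

Refitting the pair-creation strength $\gamma$ does not help, because all QPC widths scale as $\gamma^2$. Requiring $\mathcal S_{2H}\le1$ lowers the $a_4(1970)$ width from 312 MeV to about 160 MeV, or to 225 MeV at the most favorable $2G$ mass. The measured width is $324^{+15}_{-18}$ MeV [2]. We therefore replace the soft $S$-wave amplitudes, which cause the violation, by Eq. (2.8).

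### B. The width and composition of $a_4(2610)$

The upper limits follow from $W\le1$. For the lower limits we insert the MGI levels into Eq. (2.13), neglecting fine structure.

Only the $1G$ level lies below $1H$, by 193 MeV. The first and third inequalities of Eq. (2.13) give

$$
w_{1G,1H}\ge0.71,\qquad w_{1G,2H}\le0.29 .
\tag{3.3}
$$

The $1G$ and $2G$ levels lie 377 and 157 MeV below $2H$. We take $3G$ to lie above $2H$, since the MGI masses 2048, 2273 and 2466 MeV of $3P$, $3D$ and $3F$ extrapolate to about 2630 MeV. Then

$$
w_{2G,2H}\ge0.157\left(3.7-\frac{0.29}{0.377}\right)=0.46 .
\tag{3.4}
$$

For $g=1$, the upper and lower limits thus differ by a factor of only 1.4 for $1H$ and 2.2 for $2H$. Table III gives the widths for the conventional range $0.75\le g\le1$ [11].

**TABLE III.** Revised widths in MeV, for $M(2G)=2432$ MeV. The totals keep all other channels at their values in Ref. [3].

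| State | Channel | Ref. [3] | This work |
|---|---|---|---|
| $2H$ | $\pi\rho_4(2G)$ | 89.9 | 13–51 |
| | $\pi\eta_4(2G)$ | 55.4 | 8–32 |
| | Total | 665 | 541–602 |
| $1H$ | $\pi\rho_4(2230)$ | 107 | 19–49 |
| | Total | 685 | 597–627 |

Even at the lowest mass in Eq. (3.1), $\Gamma(\pi\rho_4(2G))$ is at most about 73 MeV. The leading $2H$ mode is therefore $\pi b_3(2244)$, with 81.6 MeV, throughout that interval.

Two-body axial currents can reduce the effective $g$ [12], so the lower limits are less secure than the upper ones. In the mixing analysis we drop them. Allowing $0\le W\le1$ and the whole interval (3.1) gives

$$
520\le\Gamma_H\le640\ \text{MeV}.
\tag{3.5}
$$

We take $M_F$, $M_H$ and $\Gamma_F$ from Table I and identify $z$ with the COMPASS Breit–Wigner parameters. At their central values, $|z-z_F|=220$ MeV, and $|z-z_H|$ lies between 19 and 48 MeV. Equation (2.14) gives

$$
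\boxed{\,P_H=0.82\text{–}0.92\,}
\tag{3.6}
$$

with no assumption on the size or phase of the mixing.

The $H$-wave dominance tolerates large errors in the MGI masses. If $M_F$ and $M_H$ are shifted independently by up to $\delta$, then in MeV

$$
|z-z_F|\ge217.5,\qquad |z-z_H|\le\sqrt{(19+\delta)^2+44.5^2}.
$$

Hence $P_H\ge0.63$ for $\delta=100$ MeV, and $P_H>1/2$ for $\delta$ up to 190 MeV.

The experimental width matters more. By Eq. (2.14), $P_H>1/2$ exactly when

$$
4(M_H-M_F)(2M-M_F-M_H)+(\Gamma_H-\Gamma_F)(2\Gamma-\Gamma_F-\Gamma_H)>0 .
\tag{3.7}
$$

Adding the COMPASS errors in quadrature gives $2569\le M\le2618$ MeV and $297\le\Gamma\le650$ MeV. The left side of Eq. (3.7) decreases with $M$, increases with $\Gamma$ and is concave in $\Gamma_H$, so it suffices to check the endpoints. The state is $H$-wave dominated whenever $\Gamma\ge410$ MeV.

Over the full error range, $|z-z_F|\ge65$ MeV and $|z-z_H|\le174$ MeV. Thus $P_H\ge0.27$ even at the lower edge of the measured width.

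### C. Predictions for the partner states

For the central COMPASS parameters, Eqs. (2.15) and (3.5) predict a second, mainly $F$-wave $a_4$ with

$$
M'\simeq2620\ \text{MeV},\qquad\Gamma'=85\text{–}205\ \text{MeV}.
\tag{3.8}
$$

More generally, $\Gamma+\Gamma'=694$–$814$ MeV. A narrower $a_4(2610)$ would require a correspondingly broader partner.

The $a_4(1H)$ remains broad, with a width of about 610 MeV. Its $\pi\rho_4(2230)$ branching fraction falls from 15.6% to 3–8%. This places it behind $\pi b_3$, $\pi f_3(1F)$ and $\pi\rho_2(1D)$.

The bounds also apply to the nonstrange $f_4$ states of Ref. [4]. For $f_4(2H)$ at 2589 MeV and $\pi_4(2G)$ at 2432 MeV, $\Gamma_0=31.5$ MeV. Equation (2.6) then requires $\Gamma(\pi\pi_4(2G))\le95$ MeV. If the isoscalar and isovector radial functions coincide, $|\alpha|^2\le5/9$ lowers this limit to 53 MeV.

## IV. CONCLUSION

The QPC widths used to identify $a_4(2610)$ as a $2H$ state exceed a chiral sum rule by a factor of about two. We have replaced the responsible amplitudes by two-sided bounds that require no wave functions. This lowers the $2H$ width to about 540–600 MeV at the central $2G$ mass and changes its leading decay mode.

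The assignment survives this correction, and it no longer needs the assumption of an unmixed state. At the central COMPASS parameters, $a_4(2610)$ is 82–92% $H$ wave. It stays $H$-wave dominated for any measured width above 410 MeV.

These results have the following limitations.

- The sum rule holds at leading order in $1/N_c$ and $m_\pi$, and we have not calculated the corrections. To absorb the central excess, they would have to reach about 40% in the amplitudes.
- The lower limits assume the one-body axial charge and the Hamiltonian (2.9).
- The total widths inherit the remaining QPC channels from Ref. [3].
- The mixing analysis keeps only the $4F$ and $2H$ levels, with constant widths. It does not test a $1H$ assignment in an unscreened spectrum.

The most useful next measurement is a reduction of the lower systematic error on the $a_4(2610)$ width, enough to decide whether it exceeds 410 MeV.
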